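# Weak rank one, local rank and loose Bernoullicity: a short proof of Buzzi's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Buzzi introduced a weakening of rank one, defined by shadowing, and determined its position among zero entropy systems. It is strictly weaker than local rank one, it is independent of loose Bernoullicity, and it defines a $\bar d$-closed set with empty interior. We give a short proof of the whole theorem. A Baire category argument replaces the construction of nested irregular towers. For a shadowed system that is not loosely Bernoulli, we observe that Feldman's classical construction already works. The opposite example is a cubic polynomial in the binary digits of time. Its Hamming balls shrink faster than every power of their length.

## 1. Introduction

This article concerns the systems in which almost every name coincides, on arbitrarily long windows around the origin, with the beginning of one fixed sequence. They arise from piecewise monotonic maps of the interval, and were studied by J. Buzzi [B1], who also calls them *weak rank one* [B2]. Our aim is to simplify the proof of the main theorem of [B1].

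### 1.1. Definition of shadowing

A *system* is an automorphism $T$ of a Lebesgue probability space $(X,\mu)$. A *partition* is a measurable map $P$ from $X$ to a finite alphabet $\mathcal A$. For an interval of integers $I$, put $P^I(x)=(P(T^ix))_{i\in I}$. The first $n$ letters of a word or sequence $\omega$ are denoted by $\omega|n$. Subwords always consist of consecutive letters.

**Definition (1.1).** A sequence $\omega\in\mathcal A^{\mathbb N}$ *shadows* $P$ if, for almost every $x$, there are $n_i,m_i\to\infty$ with
$$P^{[-n_i,m_i]}(x)=\omega|(n_i+m_i+1).$$
The system is *1-shadowed* if some generating partition is shadowed by some sequence. A process $(T,P)$ is 1-shadowed if the factor generated by $P$ is 1-shadowed, possibly by means of another partition.

For words of equal length, $\bar d(u,v)$ is the proportion of positions at which they differ. For ergodic processes on the same alphabet, $\bar d((T,P),(S,Q))$ is the minimum of $\lambda(P\ne Q)$ over their ergodic joinings $\lambda$. This is a standard equivalent form [Sh, §I.9] of the distance in [B1], up to a factor 2.

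Let $\Lambda(u,v)$ be the length of a longest common subsequence of two words. On words of length $n$, $\bar f(u,v)=1-\Lambda(u,v)/n$ is a metric. An ergodic zero entropy system is *loosely Bernoulli* (L.B.) if, for every $P$, every $\varepsilon>0$ and all large $n$, the names $P^{[0,n)}(x)$ lie in one $\bar f$-ball of radius $\varepsilon$ with probability at least $1-\varepsilon$. Checking one generating partition is enough [ORW]. Local rank one is recalled in §3.2.

### 1.2. Results

**Theorem A (Buzzi [B1]).**

1. *Every 1-shadowed system has zero entropy.*
2. *Fix an alphabet with at least two letters. In the space of ergodic zero entropy processes with the metric $\bar d$, the 1-shadowed processes form a closed set with empty interior.*
3. *Among ergodic systems,*
$$\text{local rank one}\ \subsetneq\ \text{1-shadowed}\ \subsetneq\ \text{zero entropy}.$$
4. *Among ergodic zero entropy systems, neither of the properties "1-shadowed" and "L.B." implies the other.*

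We also strengthen Theorem (5.1) of [B1]. For each $\Gamma$, that theorem gives a zero entropy L.B. process whose small Hamming balls of length $n$ eventually have measure at most $n^{-\Gamma}$. Our Theorem (5.1) gives one process that works for all $\Gamma$.

### 1.3. Relation to earlier work

The proof in [B1] has three long parts, and we replace each of them.

* The passage from approximate to exact shadowing uses the backward Vitali lemma and an infinite sequence of nested irregular towers, corrected repeatedly. Here we repaint one Rokhlin tower and apply Baire's theorem. It is enough to cover a fixed positive proportion of the space, so local rank one needs no separate construction.
* The non-L.B. example alters Feldman's blocks so that one type has frequency $1/n$ at stage $n$. These frequencies are not summable, which makes the $\bar f$ estimate delicate. We show that no dominant type is needed: Feldman's patterns have widely separated periods, so all these periods are nearly prefixes of a single word.
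* The non-shadowed example encodes block types in spacer lengths, and requires a code and an inductive recognition argument. We use one explicit formula.

Several ideas are retained from [B1]. Our criterion descends from its condition (C1), and §3.1 is its necessary condition. Obtaining empty interior by making a non-shadowed system a factor of a nearby process also comes from there.

The blocks of Section 4 and their $\bar f$-separation are due to Feldman [Fel]; see also [ORW] and [CJKS]. We reprove the separation, shortening his argument by carrying an additive error through the induction. The greedy covering in Lemma (2.5) is familiar from proofs of the ergodic theorem [KW]. The use of category for generators goes back to Burton and Rothstein; see [BKS]. Section 5 combines sequences of Rudin–Shapiro type with the minimum distance of Reed–Muller codes [MS]. Other zero entropy systems of large Hamming complexity are constructed in [CK] and [BKW].

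No result of [B1] is assumed. Besides the facts recalled in §1.1, we use the ergodic theorem and ergodic decomposition, Rokhlin's lemma, the Shannon–McMillan–Breiman theorem, Abramov's formula $h(T_B)=h(T)/\mu(B)$, and two published theorems:

* **Krieger [Kr].** An ergodic aperiodic system of zero entropy has a two-element generating partition.
* **Ferenczi [Fer1].** An ergodic system of local rank one is L.B.

The second serves only for the strictness of the first inclusion in Theorem A(3).

### 1.4. Plan of the article

Section 2 establishes a criterion for 1-shadowing. Section 3 reduces Theorem A to two examples, which occupy Sections 4 and 5. Systems are ergodic unless stated otherwise.

## 2. Shadowing as a covering property

**Definition (2.1).** For $N\ge1$ and $\varepsilon\ge0$, let
$$E_N^\varepsilon(P,\omega)=\{x:\ \bar d(P^{(-n,0]}(x),\,\omega|n)\le\varepsilon\ \text{ for some } n\ge N\},$$
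$$\kappa_\varepsilon(P)=\lim_{N\to\infty}\ \sup_{\omega\in\mathcal A^{\mathbb N}}\mu(E_N^\varepsilon(P,\omega)),\qquad \kappa(P)=\inf_{\varepsilon>0}\kappa_\varepsilon(P).$$

The supremum is nonincreasing in $N$, so the limit exists. These numbers depend only on the law of the process, and $\kappa_0(P)\le\kappa(P)$.

**Theorem (2.2).** *The following are equivalent.*

1. *$T$ is 1-shadowed.*
2. *$\kappa(P)=1$ for every partition $P$.*
3. *$\kappa(P)>0$ for every partition $P$.*
4. *$\kappa(P)>0$ for some generating partition $P$.*

The proof, given in §2.4, rests on four lemmas.

### 2.1. Approximate covering

**Lemma (2.3).**

(a) *$\kappa$ is upper semicontinuous on ergodic processes for $\bar d$.*

(b) *If $P$ generates, then $\kappa(Q)\ge\kappa(P)$ for every partition $Q$.*

(c) *If $\kappa(P)>0$, then $h(T,P)=0$.*

*Proof.* (a) Let $\lambda$ be an ergodic joining with $\lambda(P\neq Q)<\delta$, and regard both partitions as defined on the joint system. Let $G_N$ be the set where $\bar d(P^{(-n,0]},Q^{(-n,0]})\le\delta$ for all $n\ge N$. By the ergodic theorem, $\lambda(G_N)\to1$. For every $\omega$,
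$$E_N^\varepsilon(P,\omega)\cap G_N\subset E_N^{\varepsilon+\delta}(Q,\omega).$$
Hence $\kappa_{\varepsilon+\delta}(Q)\ge\kappa_\varepsilon(P)\ge\kappa(P)$ for all $\varepsilon>0$, which gives (a).

(b) Every $Q$ is a limit in measure of finite codings of $P$. By (a), and after a shift of time, we may assume that $Q=\varphi(P^{(-k,0]})$. Given $\omega$, put $\omega'_j=\varphi(\omega_{j-k+1}\dots\omega_j)$ for $j\ge k-1$, and choose the earlier letters arbitrarily. A window with at most $\varepsilon n$ errors has at most $k\varepsilon n+k$ errors after coding. Thus $E_N^\varepsilon(P,\omega)\subset E_N^{2k\varepsilon}(Q,\omega')$ for $N\ge1/\varepsilon$.

(c) Suppose $h=h(T,P)>0$. Choose $\varepsilon>0$ such that, for all $n$, Hamming balls of radius $\varepsilon$ in $\mathcal A^n$ have at most $e^{hn/3}$ elements. Let $G_N$ be the set of $x$ whose name $P^{(-n,0]}(x)$ has probability at most $e^{-2hn/3}$ for all $n\ge N$. The Shannon–McMillan–Breiman theorem gives $\mu(G_N)\to1$. So, uniformly in $\omega$,
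$$\mu(E_N^\varepsilon(P,\omega))\le\mu(X\setminus G_N)+\sum_{n\ge N}e^{-hn/3}\longrightarrow0.\qquad\square$$

### 2.2. Choice of the sequence

**Lemma (2.4).** *If $\kappa_0(P)>0$, then some sequence shadows $P$.*

*Proof.* Fix $0<a<b<\kappa_0(P)$. Call a word *admissible* if its cylinder has positive measure. We claim that, for every $N$, every admissible word $u$ is a proper prefix of an admissible word $v$ such that
$$\mu\{x:\ P^{(-n,0]}(x)=v|n\ \text{ for some } n\in[N,|v|]\}>a.\tag{$*$}$$

By ergodicity, for large $M$ the word $u$ occurs in $P^{(-M,-N]}(x)$ outside a set of measure less than $b-a$. Choose $\xi$ with $\mu(E_M^0(P,\xi))>b$. On a set of measure greater than $a$, there is then an $n$ such that $P^{(-n,0]}(x)=\xi|n$ and $u$ occurs in $\xi|(n-N)$.

Delete from $\xi$ everything before the first occurrence of $u$. The remaining sequence $\xi'$ begins with $u$, and $\mu(E^0_{N+|u|}(P,\xi'))>a$. Let $\ell$ be the least integer for which
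$$\bigcup_{N+|u|\le n\le\ell}\{x:P^{(-n,0]}(x)=\xi'|n\}$$
has measure greater than $a$. By minimality, the last set in the union has positive measure. So $v=\xi'|\ell$ proves the claim.

Apply the claim successively with $N=1,2,\dots$. The words obtained are prefixes of one sequence $\omega$. By $(*)$, the decreasing intersection $S=\bigcap_N E_N^0(P,\omega)$ has measure at least $a$. Dropping the last letter of a window shows that $T^{-1}S\subset S$, so $\mu(S)=1$. For almost every $x$ we therefore have $T^mx\in S$ for all $m\ge0$. This gives the windows required in Definition (1.1). $\square$

### 2.3. Choice of the partition

Let $\Pi_{\mathcal A}$ be the space of $\mathcal A$-valued partitions modulo null sets, with the complete metric $\mu(P\ne Q)$. A *fibre* of a Rokhlin tower is an orbit segment running from its base to its top.

**Lemma (2.5).** *Let $T$ be aperiodic and $\kappa(P)>a>0$. For all $N$ and $\varepsilon>0$, there are $P'$ and $\omega$ with $\mu(P\ne P')\le\varepsilon$ and $\mu(E_N^0(P',\omega))>a$.*

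*Proof.* Take $a<b<\kappa(P)$, then $M$ with $(1-N/M)b>a$, then $\omega$ with $\mu(E_M^\varepsilon(P,\omega))>b$. For $x$ in this set, let $n(x)\ge M$ be the least length witnessing its membership. For some $L$, the points with $n(x)\le L$ still have measure greater than $b$. By Rokhlin's lemma, we can choose a tower such that the set $F$ of those points lying in the tower, above its lowest $L$ levels, also has measure greater than $b$.

In each fibre, take the highest point $x$ of $F$ and select the segment $T^{-n(x)+1}x,\dots,x$. Repeat with the highest point of $F$ below that segment, and so on. This measurable procedure gives disjoint segments covering $F$.

Define $P'$ by writing $\omega|n(x)$ along each selected segment and keeping $P$ elsewhere. At most a proportion $\varepsilon$ of each segment is changed. All but the first $N-1$ points of each segment belong to $E_N^0(P',\omega)$. This set thus has measure at least $(1-N/M)b>a$. $\square$

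The next lemma is a well-known form of Krieger's theorem. We derive it from the statement in §1.3 by the usual marker argument.

**Lemma (2.6).** *If $T$ is aperiodic with zero entropy and $|\mathcal A|\ge2$, the generating partitions form a dense $G_\delta$ in $\Pi_{\mathcal A}$.*

*Proof.* Fix a dense sequence $(Y_j)$ in the measure algebra. A partition $P$ generates if and only if, for all $j,k$, some set determined by finitely many letters of the $P$-name differs from $Y_j$ by measure less than $1/k$. Each of these conditions is open.

For density, let $0,1\in\mathcal A$, and fix $P$ and $K\ge2$. Take a Rokhlin tower of height $K$ and measure at least $1-1/K$. Change $P$ to $1$ on its base and outside the tower. The word $0^K$ now occurs in no name.

Next take a tower of height $K+4$, with base $B$ and with measure in $(0,1/K]$. By Abramov's formula and Krieger's theorem, the induced map $T_B$ has a generator $R:B\to\{0,1\}$. Along the fibre over each $x\in B$, write
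$$1\,0^K\,1\,R(x)\,1.$$
In the new name, the occurrences of $0^K$ identify exactly the visits to $B$. The name thus determines the time since the last visit to $B$ and the $R$-name under $T_B$ of the point visited. So the new partition generates, and it is within $3/K$ of $P$. $\square$

### 2.4. Proof of Theorem (2.2)

**(1)⇒(2).** A shadowed generator $G$ satisfies $\kappa_0(G)=1$. Apply Lemma (2.3b).

**(2)⇒(3)** is trivial.

**(3)⇒(4).** By Lemma (2.3c), $T$ has zero entropy. So it has a finite generator, by Krieger's theorem or because it is a finite cycle.

**(4)⇒(1).** A finite cycle is clearly 1-shadowed, so assume that $T$ is aperiodic. By Lemma (2.3), it has zero entropy, and there is $a>0$ with $\kappa(P)>a$ for every $P$. Put
$$U_N=\{P\in\Pi_{\{0,1\}}:\ \mu(E_N^0(P,\omega))>a\ \text{ for some }\omega\}.$$
This set is open, because finitely many window lengths suffice to witness the strict inequality. It is dense by Lemma (2.5). By Baire's theorem and Lemma (2.6), some generator $P$ lies in every $U_N$. Then $\kappa_0(P)\ge a$, and Lemma (2.4) applies. $\square$

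## 3. Consequences

### 3.1. Necessary conditions for 1-shadowing

Theorem (2.2) and Lemma (2.3c) show that an ergodic 1-shadowed system has zero entropy. A sequence shadowing a generator of a non-ergodic system also shadows it on almost every ergodic component. So Theorem A(1) holds in general.

For $w\in\mathcal A^n$, write $B_P(w,\varepsilon)=\{x:\bar d(P^{[0,n)}(x),w)\le\varepsilon\}$.

**Corollary (3.1).** *If some partition $P$ and some $\varepsilon>0$ satisfy*
$$\sum_n\max_{w\in\mathcal A^n}\mu(B_P(w,\varepsilon))<\infty,$$
*then $\kappa(P)=0$, and $T$ is not 1-shadowed.*

*Proof.* For every $\omega$, the measure of $E_N^\varepsilon(P,\omega)$ is at most the sum of the terms with $n\ge N$. $\square$

### 3.2. 1-shadowing and local rank

A system has *local rank one* [Fer1, Fer2] if there is $a>0$ with the following property. For every $P$ and $\delta>0$, there is a Rokhlin tower of measure at least $a$ on which $P$ is a function of the level, outside a set of measure at most $\delta$. In the aperiodic case the tower can be taken arbitrarily high, by first refining $P$ into atoms of small measure.

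**Proposition (3.2).** *A system of local rank one is 1-shadowed.*

*Proof.* Assume aperiodicity. Take such a tower with $\delta=\eta^2$ and height $h\ge1/\eta$, and let $\omega$ begin with the letters assigned to its levels. The fibres having more than $\eta h$ exceptional points have total measure at most $\eta$. The upper half of every other fibre lies in $E^{2\eta}_{\lceil h/2\rceil}(P,\omega)$. Letting $\eta\to0$ gives $\kappa(P)\ge a/2$. Apply Theorem (2.2). $\square$

In [B1], local rank is described by towers that are pure for one fixed generator. The same proof applies to that description, using condition (4) of Theorem (2.2).

### 3.3. Topological description

We prove Theorem A(2), using the example of Section 5.

*Closedness.* A 1-shadowed process has $\kappa=1$. By Lemma (2.3a), so does a $\bar d$-limit of such processes. The limit is therefore 1-shadowed, by Theorem (2.2).

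*Empty interior.* Let $(T,P)$ be an ergodic zero entropy process on $\mathcal A$. Theorem (5.1) and Corollary (3.1) provide an ergodic zero entropy process $(U,Q)$ with $\kappa(Q)=0$. It is aperiodic, since finite cycles are 1-shadowed.

Let $S$ be an ergodic joining of $T$ and $U$, and lift $P$ and $Q$ to it. Then $S$ is aperiodic and has zero entropy. It is not 1-shadowed, because $\kappa(Q)=0$. By Lemma (2.6), $S$ has $\mathcal A$-valued generators $P'$ arbitrarily close to $P$. The processes $(S,P')$ are not 1-shadowed, and they approach $(T,P)$ in $\bar d$. $\square$

### 3.4. End of the proof of Theorem A

Assertion (4) follows from Theorems (4.1) and (5.1) below. The two inclusions in (3) were proved in §§3.1–3.2. The second is strict by Theorem (5.1). The first is strict by Theorem (4.1), since local rank one implies L.B.

## 4. A 1-shadowed system that is not L.B.

### 4.1. Definition of the example

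Up to the choice of parameters, this is Feldman's construction [Fel]. Put $N_n=2^{n+5}$. There will be $N_n$ blocks of order $n$, all of length $L_n$. The $0$-blocks are $N_0$ distinct letters, so $L_0=1$.

Given the $n$-blocks $B_1,\dots,B_N$, where $N=N_n$, define for $1\le i\le N_{n+1}$ the *cycle*
$$C_i=B_1^{N^i}B_2^{N^i}\cdots B_N^{N^i}.$$
Its part $B_s^{N^i}$ is called a *run of type $s$*. The $i$-th $(n+1)$-block consists of $N^{N_{n+1}-i}$ copies of $C_i$. Thus
$$|C_i|=N^{i+1}L_n,\qquad L_{n+1}=N^{N_{n+1}+1}L_n.$$

Let $X$ be the set of two-sided sequences that are, for each $n$, concatenations of $n$-blocks. It is a decreasing intersection of nonempty subshifts. Let $\mu$ be any ergodic measure on $X$, and let $P$ be the partition by the letter at the origin.

**Theorem (4.1).** *The shift on $(X,\mu)$ is 1-shadowed and is not L.B.*

In the proofs we abbreviate $N=N_n$ and $L=L_n$.

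### 4.2. Proof of 1-shadowing

Fix $n$, and set $|C_0|=0$. Choose $\omega$ so that, for each $i$, it agrees with $C_i$ at the positions $t$ with $|C_{i-1}|\le t<|C_i|$. For $|C_i|/2<m\le|C_i|$, we have $m\ge N$ and
$$\bar d(C_i|m,\ \omega|m)\le\frac{|C_{i-1}|}{m}\le\frac2N.$$
Every point of $X$ is a concatenation of these cycles, and half of all positions lie in the second half of a cycle. By the ergodic theorem, $\mu(E_N^{2/N}(P,\omega))\ge1/2$. Letting $n\to\infty$ gives $\kappa(P)\ge1/2$, and Theorem (2.2) applies. $\square$

### 4.3. Proof that the system is not L.B.

Put $\alpha_n=\sum_{m<n}2/N_m$, so that $\alpha_n<1/8$.

**Lemma (4.2).** *If $u$ and $v$ are subwords of powers of two different $n$-blocks, then*
$$\Lambda(u,v)\le\alpha_n(|u|+|v|)+L_n.$$

We first deduce the theorem. Decompose a $\mu$-generic point into cycles of $n$-blocks, and consider its windows of length $4L$. Runs have length at least $NL$, so the windows not contained in one run have upper density at most $4/N$. For each $s$, those contained in a run of type $s$ have upper density at most $1/N$.

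By the lemma, two windows contained in runs of different types have $\Lambda\le2L$, hence $\bar f\ge1/2$. An $\bar f$-ball of radius $1/5$ cannot contain both. At length $4L_n$, every such ball therefore has measure at most $5/N_n$. This tends to zero, so the system is not L.B.

*Proof of Lemma (4.2).* For $n=0$ we have $\Lambda(u,v)=0$. Assume the lemma at order $n$. Let $u$ and $v$ be subwords of powers of $C_i$ and $C_j$ respectively, with $i<j$. The runs cut $u$ into $p$ pieces and $v$ into $q$ pieces, where
$$p\le\frac{|u|}{N^iL}+2,\qquad q\le\frac{|v|}{N^jL}+2.$$
Fix an order-preserving matching of equal letters of $u$ and $v$. We count its matches in two classes.

*Matches between pieces of different types.* Since the matching preserves order, it links at most $p+q$ pairs of pieces. The matches belonging to one such pair span a subword of $u$ and a subword of $v$. Different pairs span disjoint subwords on both sides. Applying the induction hypothesis to each pair of different types, we bound the number of these matches by
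$$\alpha_n(|u|+|v|)+(p+q)L\le\Big(\alpha_n+\frac1N\Big)(|u|+|v|)+4L.$$

*Matches between pieces of the same type.* Take a piece of $v$, of type $s$, and let $u'$ be the subword of $u$ spanned by the partners of its letters. Each cycle $C_i$ has length $N^{i+1}L$ and contains one run of type $s$, of length $N^iL$. So at most $|u'|/N+N^iL$ positions of $u'$ lie in runs of type $s$. The subwords $u'$ are disjoint, and $j>i$. The number of these matches is thus at most
$$\frac{|u|}N+qN^iL\le\frac{|u|+|v|}N+2N^iL.$$

Add the two bounds, and use $(4+2N^i)L\le N^{i+1}L\le L_{n+1}$. $\square$

## 5. A zero entropy L.B. system that is not 1-shadowed

**Theorem (5.1).** *There is an ergodic shift-invariant measure $\nu$ on $\{0,1\}^{\mathbb Z}$, of zero entropy and L.B., whose canonical partition $Q$ satisfies*
$$\nu(B_Q(w,1/32))\le 2^{-(\log_2n-2)^2/200}$$
*for all large $n$ and all $w\in\{0,1\}^n$.*

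The bound is eventually smaller than $n^{-\Gamma}$, for every $\Gamma$. By Corollary (3.1), this system is not 1-shadowed.

### 5.1. Definition of the example

Write $t=\sum_i t_i2^i$ for the binary expansion of an integer $t\ge0$. List without repetition, as $(i_r,j_r)_{r\ge0}$, all pairs $i<j$ lying in a common interval $[4^s,2\cdot4^s)$ with $s\ge1$. Define
$$y(t)=\sum_{r\ge0}\big(t_{i_r}\,t_{j_r}\,t_{2\cdot4^r}+t_{3\cdot4^r}\big)\pmod 2 .$$
The indices $2\cdot4^r$ and $3\cdot4^r$ lie in none of those intervals, and every digit occurs in only finitely many monomials. The cubic terms will create many words that are far apart in $\bar d$. The linear terms will keep them close in $\bar f$.

Let $Y$ be the subshift of two-sided sequences all of whose subwords occur in $y$. Let $\nu$ be any ergodic measure on $Y$.

The *$q$-th $k$-block* is the restriction of $y$ to $[q2^k,(q+1)2^k)$. We regard it as the polynomial over $\mathbb F_2$ in $t_0,\dots,t_{k-1}$ obtained by freezing the higher digits, which are the digits of $q$. Its cubic part does not depend on $q$. So two $k$-blocks differ by a polynomial of degree at most 2.

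In particular, there are at most $2^{k^2+1}$ distinct $k$-blocks. Hence $y$ has at most $2^k\cdot2^{2k^2+2}$ subwords of length $2^k$, and $\nu$ has zero entropy.

### 5.2. Proof of the L.B. property

Fix $r$, and put $p=3\cdot4^r$ and $m=4^{r+1}$. In the formula for $y$, the digit $t_p$ occurs only as a linear term, and $t_{p+1},\dots,t_{m-1}$ do not occur at all. Each $m$-block therefore has the form
$$v\,v^*\,v\,v^*\cdots v\,v^*,$$
where $|v|=2^p$ and $*$ exchanges $0$ and $1$. Deleting the first $v$ of this block, or the last $v$ of its complement, leaves the same word. So every $m$-block is within $2^{p-m}=2^{-4^r}$ of its complement in $\bar f$.

Choose $k\ge m$ such that every monomial involving a digit of index less than $m$ involves only digits of index less than $k$. These monomials cancel in the difference of two $k$-blocks, which is thus independent of $t_0,\dots,t_{m-1}$. Corresponding $m$-blocks inside two $k$-blocks are therefore equal or complementary. Hence any two $k$-blocks are within $2^{-4^r}$ in $\bar f$.

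A subword of $y$ of length $n$ contains at least $n/2^k-2$ whole $k$-blocks. Matching these in order shows that any two subwords $u,u'$ of length $n$ satisfy
$$\bar f(u,u')\le2^{-4^r}+2^{k+1}/n.$$
Since $r$ is arbitrary, the $\bar f$-diameter of the set of all these words tends to zero. So the system is L.B.

### 5.3. Bounding the measure of the balls

**Lemma (5.2).**

(a) *Distinct $k$-blocks are at $\bar d$-distance at least $1/4$.*

(b) *For large $k$, the indices $q$ at which a given $k$-block occurs lie in a periodic set of density at most $2^{-k^2/200}$.*

*Proof.* (a) The difference of the blocks is a nonzero multilinear polynomial of degree $d\le2$. Choose one of its monomials of degree $d$. This monomial survives however the other $k-d$ variables are fixed. So the difference is nonzero at one or more of the $2^d\le4$ assignments of the remaining variables.

(b) Choose $s$ with $2\cdot4^s\le k<8\cdot4^s$. There are $\binom{4^s}2\ge k^2/128-k/16$ pairs $(i_r,j_r)$ in $[4^s,2\cdot4^s)\subset[0,k)$. At most $k$ of them have $2\cdot4^r<k$. For large $k$, at least $k^2/200$ pairs remain. For each remaining pair, the coefficient of $t_{i_r}t_{j_r}$ in the block is the frozen digit $t_{2\cdot4^r}$. The block therefore determines at least $k^2/200$ distinct binary digits of $q$. $\square$

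Let $w$ have large length $n$, and choose $k$ with $2^{k+1}\le n<2^{k+2}$. Consider the times $t$ such that
$$\bar d\big(y(t)\dots y(t+n-1),\,w\big)\le1/32.$$
Write $t=q2^k-e$ with $0\le e<2^k$. The window starting at $t$ contains the $q$-th $k$-block. That block differs from $w_e\dots w_{e+2^k-1}$ in at most $n/32<2^k/8$ places.

For a fixed $e$, Lemma (5.2a) leaves at most one possibility for this block. Lemma (5.2b) then confines $q$ to a periodic set of density at most $2^{-k^2/200}$. Taking all the residues $e$ together, the times $t$ lie in a periodic set of density at most $2^{-k^2/200}$.

Every finite subword of a $\nu$-generic point occurs in $y$, and a periodic set has its density uniformly on long intervals. Consequently
$$\nu(B_Q(w,1/32))\le2^{-k^2/200}.$$
Since $k>\log_2n-2$, this proves Theorem (5.1) and completes the proof of Theorem A. $\square$

## References

[BKW] S. Banerjee, P. Kunde, D. Wei, *Slow entropy of some combinatorial constructions*, arXiv:2010.14472.

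[BKS] R. M. Burton, M. S. Keane, J. Serafin, *Residuality of dynamical morphisms*, Colloq. Math. 84/85 (2000), 307–317.

[B1] J. Buzzi, *Sur une généralisation de la notion de système dynamique de rang un définie par une propriété de pistage*, arXiv:0709.2055.

[B2] J. Buzzi, *A minicourse on entropy theory on the interval*, arXiv:math/0611337.

[CJKS] V. Cyr, A. Johnson, B. Kra, A. Şahin, *The complexity threshold for the emergence of Kakutani inequivalence*, arXiv:2007.09220.

[CK] V. Cyr, B. Kra, *Realizing ergodic properties in zero entropy subshifts*, arXiv:1902.08645.

[Fel] J. Feldman, *New K-automorphisms and a problem of Kakutani*, Israel J. Math. 24 (1976), 16–38.

[Fer1] S. Ferenczi, *Systèmes localement de rang un*, Ann. Inst. H. Poincaré Probab. Statist. 20 (1984), 35–51.

[Fer2] S. Ferenczi, *Systems of finite rank*, Colloq. Math. 73 (1997), 35–65.

[KW] Y. Katznelson, B. Weiss, *A simple proof of some ergodic theorems*, Israel J. Math. 42 (1982), 291–296.

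[Kr] W. Krieger, *On entropy and generators of measure-preserving transformations*, Trans. Amer. Math. Soc. 149 (1970), 453–464.

[MS] F. J. MacWilliams, N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977, Chapter 13.

[ORW] D. Ornstein, D. Rudolph, B. Weiss, *Equivalence of measure preserving transformations*, Mem. Amer. Math. Soc. 37 (1982), no. 262.

[Sh] P. Shields, *The Ergodic Theory of Discrete Sample Paths*, Amer. Math. Soc., 1996.
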